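\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\diam}{\textnormal{diam}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\WF}{\mathcal W}
\newcommand{\LF}{\mathcal L}
\newcommand{\YF}{\mathcal Y}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Cor}[Tm]{Corollary}
\newtheorem{Prop}[Tm]{Proposition}

\begin{document}

\title{Graphs with few orbits of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group act on a connected graph, not necessarily locally finite, with fewer than continuum many orbits on the ends. We show that it fixes a non-empty finite vertex set, or fixes an end, or has vertex orbits quasi-isometric to a semi-regular tree. This extends a theorem of Hamann from one orbit of ends to the largest possible range. We also characterize the end-transitive connected graphs without any assumption on fixed sets, and we prove a theorem of the same kind for metric ends.
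\end{abstract}

\section{Introduction}

A graph is \emph{end-transitive} if its automorphism group is transitive on its ends. The study of these graphs goes back to a problem of Woess~\cite{W}, which M\"oller~\cite{M} and Nevo~\cite{N} solved for locally finite connected graphs with infinitely many ends. Unless its vertex orbits are finite, such a graph is quasi-isometric to a \emph{semi-regular} tree, that is, a tree whose degrees are constant on each bipartition class.

Hamann~\cite{H} removed the assumption of local finiteness. For a group $\Gamma$ acting on a graph $G$, let $G(x,R)$ be the subgraph induced by the vertices at distance at most $R$ from the orbit $\Gamma x$. Suppose that $G$ is connected and end-transitive, has infinitely many ends, and that $\Gamma=\Aut(G)$ fixes no non-empty vertex set of finite diameter. Then \cite[Theorem~1.1]{H} gives for every $x$ an $R$ such that $G(x,R)$ is quasi-isometric to a tree and $G-G(x,R)$ is rayless. By \cite[Theorem~6.5]{H} there is a similar result for groups that are transitive on the non-local ends.

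Our main theorem shows that far less than transitivity is needed. A ray is \emph{metric} if it has only finitely many vertices in each set of finite diameter. We call an end \emph{radial} (for $\Gamma$) if it contains a metric ray that lies in some $G(x,R)$. Our terms for tree-decompositions are explained in Section~\ref{secPre}.

\begin{Tm}\label{main}
Let $\Gamma$ act on a connected graph $G$ with at least two radial ends and with fewer than $\cont$ orbits on the radial ends. Then $G$ has a $\Gamma$-invariant tree-decomposition of finite adhesion whose tree $T$ is semi-regular of minimum degree at least~$2$ and has the following properties.
\begin{enumerate}[(i)]
\item For every $x\in VG$ and all large $R$, the graph $G(x,R)$ is quasi-isometric to $T$, and $G-G(x,R)$ contains no ray from a radial end.
\item Exactly one end of $G$ corresponds to each end of $T$, and the ends of $G$ that arise in this way are precisely the radial ones.
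\item Either $\Gamma$ fixes an end of $T$, or it acts locally distance-transitively on $T$.
\end{enumerate}
\end{Tm}

\begin{Cor}\label{cor}
Let $\Gamma$ act on a connected graph $G$ with fewer than $\cont$ orbits on the ends, fixing neither an end nor a non-empty finite vertex set. Then for every $x\in VG$ and all large $R$ the graph $G(x,R)$ is quasi-isometric to a semi-regular tree. If $\Gamma$ is transitive on the ends, then moreover $G-G(x,R)$ is rayless.
\end{Cor}

This contains \cite[Theorem~1.1]{H}. The bound $\cont$ is best possible, since a locally finite Cayley graph of $\mathbb Z^2*\mathbb Z$ has only $\cont$ ends and is not quasi-isometric to a tree. One radial end does not suffice: if we attach a ray to every vertex of the square grid, we get infinitely many ends in two orbits, and $G(x,R)$ is quasi-isometric to the grid. Attaching rays to the $3$-regular tree instead shows that $G-G(x,R)$ may contain rays as soon as there are two orbits of ends.

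For the full automorphism group we obtain a gap in the number of orbits.

\begin{Tm}\label{gap}
Let $G$ be a connected graph with at least two radial ends for $\Aut(G)$. Then $\Aut(G)$ is $2$-transitive on the radial ends, or it fixes one of them and is transitive on the others, or it has at least $\cont$ orbits on them.
\end{Tm}

For closed non-compact groups of automorphisms of locally finite trees it is well known that transitivity on the ends implies $2$-transitivity, see \cite[Lemma~3.1.1]{BM}. For actions on arbitrary trees, Iozzi, Pagliantini and Sisto~\cite{IPS} derived an alternative like Theorem~\ref{main}(iii) from a hypothesis on quasimorphisms.

\bigskip

Next we drop the assumption on fixed sets from the problem of Woess. Let $G$ be connected and $\Gamma=\Aut(G)$. A \emph{tower} in $G$ is a finite or infinite sequence $\LF_0=\{G\},\LF_1,\ldots$ of $\Gamma$-orbits of subgraphs, its \emph{levels}, in which each level arises from the one before as follows. There are finite sets $X_H\sub VH$ for $H\in\LF_n$, with $X_{gH}=gX_H$ for all $g\in\Gamma$, such that $\LF_{n+1}$ consists of those components of the graphs $H-X_H$ that contain a ray. A \emph{branch} is an infinite sequence $H_0\supseteq H_1\supseteq\cdots$ with $H_n\in\LF_n$.

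A member $H$ of a level is \emph{arboreal} if it has a tree-decomposition of finite adhesion that is invariant under its stabilizer $\Gamma_H$ and such that the tree has minimum degree at least $2$, the group $\Gamma_H$ acts locally distance-transitively on it, and its ends correspond bijectively to those of $H$.

\begin{Tm}\label{class}
A connected graph $G$ with at least one end is end-transitive if and only if it has a tower of one of the following types.
\begin{enumerate}[(a)]
\item The tower is finite and the members of its last level have one end.
\item The tower is finite and the members of its last level are arboreal.
\item The tower is infinite, for each branch exactly one end lives in all its members, and $\Aut(G)$ is transitive on the branches.
\end{enumerate}
If $G$ has fewer than $\cont$ vertices, then (c) can be replaced by
\begin{enumerate}
\item[(c$'$)] The tower is infinite and every branch has empty intersection.
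\end{enumerate}
\end{Tm}

The theorem leaves the one-ended and the rayless pieces unspecified, as it must. The transitivity in (b) has to be checked only up to a radius that depends on the sizes of the separators, see Proposition~\ref{local}. For larger graphs (c$'$) does not cover our construction: add to the rooted binary tree, for each ray starting at the root, a new vertex adjacent to all vertices of that ray. Removing the levels of the tree one by one gives a tower of type (c) whose branches have non-empty intersections.

\bigskip

Our last theorem needs no finite separators at all. Transitivity on metric ends is treated in \cite[Theorem~4.3]{H} for graphs with infinitely many non-local ends. The following result applies also to one-ended graphs, such as the Cartesian product of a regular tree with an infinite complete graph.

\begin{Tm}\label{metric}
Let $\Gamma$ act on a connected graph $G$ with vertex orbits of infinite diameter, with no fixed metric end, and with fewer than $\cont$ orbits on the metric ends. Then for every $x\in VG$ and all large $R$ the graph $G(x,R)$ is quasi-isometric to a tree. If $\Gamma$ is transitive on the metric ends, then moreover $G-G(x,R)$ contains no metric ray of $G$.
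\end{Tm}

\section{Preliminaries}\label{secPre}

In the whole paper $G$ is a connected graph with distance function $d$, and $\Gamma$ is a group acting on $G$ from the left, not necessarily faithfully. We identify vertex sets with the subgraphs they induce. A set is \emph{bounded} if it has finite diameter in $G$. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$.

\subsection{Ends and metric ends}

Two rays belong to the same \emph{end} if for every finite set $S$ they have tails in the same component of $G-S$. \emph{Metric ends} are defined in the same way, with metric rays and bounded sets. An end or metric end $\omega$ \emph{lives in} a set if all its rays have a tail in that set, and $C(S,\omega)$ is the component of $G-S$ in which $\omega$ lives. A one-way infinite walk \emph{escapes} if it has only finitely many terms in each bounded set. Every escaping walk contains a metric ray.

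\begin{Lem}\label{direction}
Let $f$ assign to each finite set $S\sub VG$ a component of $G-S$, so that $f(S')\sub f(S)$ whenever $S\sub S'$. Then there is a unique end $\omega$ with $f(S)=C(S,\omega)$ for all $S$. The same holds for bounded sets and metric ends.
\end{Lem}

\begin{proof}
The first statement is due to Diestel and K\"uhn \cite[Theorem~2.2]{DKu}. For the second let $B_n$ be the ball of radius $n$ around a fixed vertex, choose $v_n\in f(B_n)$, and join $v_n$ to $v_{n+1}$ inside $f(B_n)$. The resulting walk escapes, and a metric ray in it gives $\omega$.
\end{proof}

\subsection{Tree-decompositions and structure trees}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and non-empty subtrees $T_v$ for $v\in VG$ such that $T_u$ meets $T_v$ whenever $uv$ is an edge. We call the vertices of $T$ \emph{nodes}. The \emph{adhesion set} of an edge $e$ of $T$ is $\{v\mid e\in ET_v\}$, and the decomposition has \emph{finite adhesion} if all these sets are finite. It is \emph{$\Gamma$-invariant} if $\Gamma$ acts on $T$ so that $T_{gv}=gT_v$.

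For a directed edge $e$ of $T$ let $W_e$ be the set of those $v$ for which $T_v$ lies in the component of $T-e$ to which $e$ points. Then $N(W_e)$ lies in the adhesion set of $e$. Along a ray of $T$ the sets $W_e$ decrease and have empty intersection. An end of $G$ \emph{corresponds} to an end $\xi$ of $T$ if it lives in $W_e$ for every edge $e$ directed towards $\xi$.

An action on a tree is \emph{locally distance-transitive} if it preserves the bipartition classes and the stabilizer of each node is transitive on every sphere around that node. Such an action is transitive on both classes.

The next lemma is a version of the structure tree theorem of Dunwoody and Kr\"on~\cite{DK} for a prescribed set of ends. We include a proof, which follows their method of minimizing the number of crossings.

\begin{Lem}\label{tree}
Let $\Lambda$ be a $\Gamma$-invariant set of at least two ends. There are a $\Gamma$-orbit $\WF$ of finite vertex sets, each separating two ends in $\Lambda$, and a tree $T$ with $\WF$ as one bipartition class, such that the action of $\Gamma$ on $\WF$ extends to $T$ and the following hold.
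\begin{enumerate}[(i)]
\item For distinct $S,S'\in\WF$, the non-empty set $S'\sm S$ lies in one component $C(S,S')$ of $G-S$, and $N(C(S,S'))=S$.
\item Two nodes $S',S''\in\WF\sm\{S\}$ lie in different components of $T-S$ if and only if $C(S,S')\ne C(S,S'')$. In this case $C(S,S'')\sub C(S',S)$, and every path from $S'$ to $S''$ in $G$ meets $S$. In particular $S'\cap S''\sub S$.
\item Every node outside $\WF$ has degree at least $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Two given vertices have only finitely many minimal separating sets of a given finite size. This well-known fact follows by induction: such a set contains a vertex $w$ of a fixed path between them, and the rest of it is a minimal separating set in $G-w$.

Let $k$ be the least size of a set that separates two ends in $\Lambda$, and call such sets of size $k$ \emph{separators}. For a separator $S$, call a component of $G-S$ \emph{essential} if an end from $\Lambda$ lives in it. By the choice of $k$, every essential component has neighbourhood $S$.

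We say that $S$ \emph{crosses} $S'$ if $S$ meets two components of $G-S'$. In this case $S'$ meets every essential component $D$ of $G-S$, since otherwise $D\cup(S\sm S')$ would be a connected set avoiding $S'$. So crossing is symmetric. Moreover, if $S$ and $S'$ cross, then $S$ has two vertices in different essential components of $G-S'$, and $S'$ separates these minimally. Hence the number $\mu(S)$ of separators crossing $S$ is finite.

Suppose that $S$ and $S'$ cross and both minimize $\mu$. Each of them partitions $\Lambda$ non-trivially, so some $\alpha,\beta\in\Lambda$ are separated by both. Put
\[
S_\alpha=N(C(S\cup S',\alpha)),\qquad S_\beta=N(C(S\cup S',\beta)).
\]
Then $S_\alpha\cup S_\beta\sub S\cup S'$ and $S_\alpha\cap S_\beta\sub S\cap S'$, so $|S_\alpha|+|S_\beta|\le2k$. Both sets separate $\alpha$ from $\beta$ and are therefore separators.

Let $Z$ be a separator. If $Z$ misses $C(S,\alpha)$, then $S_\alpha\sm Z$ lies in the connected set $C(S,\alpha)\cup(S\sm Z)$, so $Z$ does not cross $S_\alpha$. The same holds with $\beta$ for $\alpha$ and with $S'$ for $S$. Thus if $Z$ crosses both $S_\alpha$ and $S_\beta$, then it crosses both $S$ and $S'$. It also follows that $S$, which crosses $S'$, crosses neither $S_\alpha$ nor $S_\beta$.

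Now suppose that $Z$ crosses $S_\alpha$ or $S_\beta$, but neither $S$ nor $S'$. Then $S\sm Z$ and $S'\sm Z$ lie in distinct essential components $D$ and $D'$ of $G-Z$. The connected set $D'\cup(Z\sm S)$ avoids $S$ and contains $S'\sm S$, which is impossible as $S$ and $S'$ cross. Altogether $\mu(S_\alpha)+\mu(S_\beta)<\mu(S)+\mu(S')$, a contradiction.

Let $\WF$ be the orbit of a separator minimizing $\mu$. No two of its members cross, so $C(S,S')$ is well defined. As $S$ misses an essential component of $G-S'$, and this component lies in $C(S,S')$, the latter is essential. This proves~(i).

Say that $S$ is \emph{between} $S'$ and $S''$ if $C(S,S')\ne C(S,S'')$. Then the set $C(S,S'')\cup(S\sm S')$ is connected and avoids $S'$, so
\begin{equation}\label{between}
C(S,S'')\sub C(S',S)=C(S',S'').
\end{equation}
The set $I(S',S'')$ of members of $\WF$ between $S'$ and $S''$ is finite, because each of them separates a vertex of $S'$ minimally from a vertex of $S''$. Let $S\in I(S',S'')$ and $Z\in I(S',S)$. By \eqref{between} we have $C(S,Z)=C(S,S')$, so $S$ is between $Z$ and $S''$. Hence $C(Z,S'')=C(Z,S)\neq C(Z,S')$. This shows that $I(S',S)\subsetneq I(S',S'')$.

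Let $A$ be the graph on $\WF$ in which two members are adjacent if none is between them. Induction on $|I(S',S'')|$ shows that $A$ is connected. The map $C(S,\cdot)$ is constant on each component of $A-S$. It takes different values on different components, since two neighbours $S',S''$ of $S$ with $C(S,S')=C(S,S'')$ are adjacent: every other $Z\in\WF$ satisfies $C(Z,S')=C(Z,S)=C(Z,S'')$. So we can take for $T$ the incidence graph of the vertices and the blocks of $A$.
\end{proof}

\section{Shifts and fixed sets}

Let $Z$ be a non-empty bounded set and $C$ a component of $G-Z$. An element $h\in\Gamma$ is a \emph{$(Z,C)$-shift} if $h(C\cup Z)\sub C$. In this section we show that shifts exist unless $\Gamma$ fixes something. Arguments of this kind go back to Tits~\cite{T} and Halin~\cite{Ha}; see \cite{J,H2} for graphs that are not locally finite.

\begin{Lem}\label{words}
Let $g_1,g_2,\ldots$ be $(Z,C)$-shifts, let $w_n=g_1\cdots g_n$, and let $x\in Z$.
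\begin{enumerate}[(i)]
\item The sets $w_nZ$ are pairwise disjoint. For $l\le m\le n$, every path from $w_lZ$ to $w_n(C\cup Z)$ meets $w_mZ$. So such a path has length at least $n-l$.
\item Suppose that the $g_n$ take only finitely many values. Joining $w_{n-1}x$ to $w_nx$ by a geodesic for every $n$ gives an escaping walk in some $G(x,R)$. Its metric end lives in every $w_nC$.
\item If $Z$ is finite, then $\Gamma$ has at least two radial ends.
\end{enumerate}
\end{Lem}

\begin{proof}
For $m<n$ we have $w_n(C\cup Z)\sub w_mC$, and $w_mC$ is a component of $G-w_mZ$. This gives (i), and (ii) follows. For (iii) put $h=g_1$. The walks through $x,hx,h^2x,\ldots$ and through $x,h^{-1}x,h^{-2}x,\ldots$ both escape. The first is eventually inside $C$ and the second is eventually outside $C$.
\end{proof}

Let $K\supseteq Z$ be bounded and connected. Call $g\in\Gamma$ \emph{distant} (for $Z$ and $K$) if $gK\cap Z=\es=K\cap gZ$. Then $g^{-1}$ is distant too. We write $C_g$ for the component of $G-Z$ that contains $gK$.

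\begin{Lem}\label{pingpong}
If $g$ is distant, then $g(VG\sm C_{g^{-1}})\sub C_g$. If $f$ and $g$ are distant and $C_f\ne C_g$, then $\Gamma$ contains a $(Z,C)$-shift for some $C$.
\end{Lem}

\begin{proof}
The set $(VG\sm C_{g^{-1}})\cup K$ is connected and avoids $g^{-1}Z$. Its image under $g$ contains $gK$ and so lies in $C_g$. Thus $g$ is a $(Z,C_g)$-shift unless $C_{g^{-1}}=C_g$, and likewise for $f$. In the remaining case $fg(C_f\cup Z)\sub fC_g\sub C_f$.
\end{proof}

\begin{Lem}\label{exists}
\begin{enumerate}[(a)]
\item If $\Gamma$ has an unbounded vertex orbit $\Gamma u$ and fixes no metric end, then it contains a $(Z,C)$-shift where $Z$ is a ball.
\item Suppose that $\Gamma$ fixes no end and that there is a vertex $u$ such that, for every finite $\Gamma$-invariant set $X$, the orbit $\Gamma u$ lies in one component $G_X$ of $G-X$. Then for some such $X$ the group $\Gamma$ contains a $(Z,C)$-shift of $G_X$ with $Z$ finite.
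\end{enumerate}
\end{Lem}

\begin{proof}
In case (a) call $E\sub\Gamma$ \emph{negligible} if $Eu$ is bounded, and let $\YF$ be the set of all balls. In case (b) call $E$ negligible if it is covered by finitely many cosets of subgroups of infinite index, and let $\YF$ consist of the finite sets that meet $\Gamma u$ and contain every finite orbit they meet. Negligible sets are closed under subsets, finite unions and left translations. The set $\Gamma$ is not negligible; in case (b) this is Neumann's lemma~\cite{Ne}. For $Y\in\YF$ call a component $C$ of $G-Y$ \emph{large} if $\{\gamma\mid\gamma u\in C\}$ is not negligible.

Fix $Y\in\YF$. In case (a) put $H=G$. In case (b) put $H=G_X$, where $X$ is the union of the finite orbits in $Y$. Let $Z=Y\cap H$. The components of $G-Y$ that meet $H$ are the components of $H-Z$. Choose a bounded connected set $K\sub H$ that contains $Z$ and $u$ and is finite in case (b). The elements that are not distant form a negligible set. In case (b) this holds because all vertices of $Z$ have infinite orbits.

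Let $g$ be distant. By Lemma~\ref{pingpong}, applied in $H$, every $\gamma\in\Gamma$ satisfies $\gamma u\in C_{g^{-1}}$ or $g\gamma u\in C_g$. So there is a large component. Every large component is $C_f$ for some distant $f$. Hence if there are two, Lemma~\ref{pingpong} gives the required shift.

Otherwise each $Y\in\YF$ has exactly one large component. These components decrease as $Y$ grows and are permuted by $\Gamma$. Every bounded set in case (a), and every finite set in case (b), lies in a member of $\YF$. So Lemma~\ref{direction} gives a fixed metric end or a fixed end, respectively, contrary to our assumption.
\end{proof}

\section{Counting orbits of metric ends}

Throughout this section $\Gamma$ fixes no metric end of $G$, and $h\in\Gamma$ is a $(Z,C)$-shift with $Z$ connected. Let $x\in Z$ and $\delta=\diam(Z)$. The first lemma is an analogue of Yang's extension lemma for contracting elements~\cite{Y}.

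\begin{Lem}\label{extend}
There is a finite set $F\sub\Gamma$ such that, whenever $d(x,fx)$ is large enough, there are $p,q\in F$ for which $pfq$ is a $(Z,C)$-shift.
\end{Lem}

\begin{proof}
The sets $U=C\cup Z$ and $U'=VG\sm C$ are connected, and the sequences $(h^nU)$ and $(h^{-n}U')$ decrease. Their $n$-th terms have distance at least $n$ from $x$. For the first this is Lemma~\ref{words}. For the second, a path from $x$ to $h^{-n}U'$ has to leave each of $h^{-1}C,\ldots,h^{-n}C$. So each sequence defines a metric end by Lemma~\ref{direction}. As $\Gamma$ fixes neither of these, there are $q_1,q_2,p_1,p_2\in\Gamma$ with
\[
q_1U\cap q_2U=\es\qquad\text{and}\qquad p_1^{-1}U'\cap p_2^{-1}U'=\es.
\]
Let $B$ be a ball around $x$ that contains all $q_iZ$ and $p_i^{-1}Z$, and suppose that $fB\cap B=\es$. The connected set $f^{-1}B$ avoids $q_iZ$, so it lies inside or outside $q_iU$. Hence it avoids $qU$ for some $q\in\{q_1,q_2\}$. In the same way $fB\sub p^{-1}C$ for some $p\in\{p_1,p_2\}$. Now $f(qU\cup B)$ is connected, avoids $B\supseteq p^{-1}Z$ and meets $p^{-1}C$. Thus $pfqU\sub C$.
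\end{proof}

In \cite{H} translates of axes are spliced to obtain two inequivalent ends. In the next lemma we splice sparsely, so that the orbit of the end determines almost all splicing positions.

\begin{Lem}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}[(i)]
\item There is a constant $D$ such that for any $y,z\in\Gamma x$ some element of $\Gamma$ maps both $y$ and $z$ into the $D$-neighbourhood of $\langle h\rangle x$.
\item There are a $(Z,C)$-shift $b\in\Gamma$ and $\cont$ sequences with terms in $\{h,b\}$, each containing $h$ infinitely often, whose metric ends from Lemma~\ref{words} lie in pairwise different $\Gamma$-orbits.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $D_0=\delta+d(x,hx)$. Suppose first that for each $(Z,C)$-shift $b$ some $\gamma\in\Gamma$ maps $x$ and $bx$ into the $D_0$-neighbourhood of $\langle h\rangle x$. For (i) it suffices to consider pairs $x,fx$ with $d(x,fx)$ large. Take $b=pfq$ from Lemma~\ref{extend}. Then $\gamma p$ maps $x$ and $fx$ to within $D_0+d(x,px)+d(x,qx)$ of $\langle h\rangle x$, and (i) holds.

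So let $b$ be a shift for which there is no such $\gamma$, and let $L$ be the larger of $d(x,hx)$ and $d(x,bx)$. For $I\sub\{n!\mid n\ge1\}$ put $g_i=b$ if $i\in I$ and $g_i=h$ otherwise. Let $w^I_n$, $P_I$ and $\omega_I$ be the products, the walk and the metric end from Lemma~\ref{words}. Then
\begin{equation}\label{linear}
|m-n|\le d(w^I_mx,w^I_nx)\le L|m-n|.
\end{equation}
We show that $\gamma\omega_I=\omega_J$ with $\gamma\in\Gamma$ implies that $I\sm J$ is finite. By symmetry, each orbit then contains $\omega_I$ for only countably many $I$, which proves (ii).

For large $n$ the set $\gamma w^I_nC$ does not contain $x$, but $\omega_J$ lives in it. So $P_J$ meets $\gamma w^I_nZ$ and passes within $\delta$ of $\gamma w^I_nx$. Let $i\in I$ be large. Choose vertices of $P_J$ within $\delta$ of $\gamma w^I_{i-1}x$ and of $\gamma w^I_ix$. They lie, in some order, on the $j$-th and the $j'$-th geodesic of $P_J$, where $j\le j'$. By \eqref{linear} we have $j'-j\le3L+2\delta$.

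If $J$ missed the interval $[j,j']$, then $(w^J_{j-1})^{-1}\gamma w^I_{i-1}$ would map $x$ and $bx$ into the $D_0$-neighbourhood of $\langle h\rangle x$. So there is an $m\in J$ for which $d(\gamma w^I_ix,w^J_mx)$ is bounded independently of $i$. Comparing distances from $x$ by \eqref{linear}, we get $i\le Lm+c$ and $m\le Li+c$ with $c$ independent of $i$. Since $i$ and $m$ are factorials and $i$ is large, $i=m\in J$.
\end{proof}

We use Manning's bottleneck criterion \cite[Theorem~4.6]{Ma} in the following form. A connected graph is quasi-isometric to a tree if there is a constant $c$ such that, for all vertices $y$ and $z$, every vertex on a $y$--$z$ geodesic is within $c$ of every $y$--$z$ path.

\begin{proof}[Proof of Theorem~\ref{metric}]
Denote the given vertex by $x'$. Lemma~\ref{exists}(a) provides $h,Z,C$ and $x$ as above, and Lemma~\ref{dichotomy}(i) holds. Let $y,z\in G(x,r)$ and let $r'\ge r+D$ be an integer. After applying an element of $\Gamma$, and perhaps swapping $y$ and $z$, we have $d(y,h^ix)\le r'$ and $d(z,h^jx)\le r'$ with $i\le j$. For $i+r'<n<j-r'$, Lemma~\ref{words} gives $y\notin h^n(C\cup Z)$ and $z\in h^nC$. So there are sets
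\[
Z_0=\{y\},\ Z_1,\ \ldots,\ Z_m,\ Z_{m+1}=\{z\},
\]
the inner ones being translates of $Z$, such that every $y$--$z$ path visits them in this order and $\diam(Z_l\cup Z_{l+1})$ is bounded in terms of $r$.

Taking $r=0$, we see that all geodesics between vertices of $\Gamma x$ lie in some $G(x,R_0)$ with $R_0\ge\delta$. Let $R\ge R_0+d(x,x')$ and $H=G(x',R)$. Then $H$ contains $G(x,R_0)$, and each vertex of $H$ is joined to $\Gamma x$ by a path in $H$ of length at most $2R$. So $H$ is connected and $d_H-d$ is bounded. For $y,z\in H$, the sets $Z_l$ therefore cut any $y$--$z$ geodesic of $H$ into pieces of bounded length. These sets have bounded diameter in $H$ and meet every $y$--$z$ path, so $H$ satisfies the bottleneck criterion.

If $\Gamma$ is transitive on the metric ends, then for every metric ray there is a $\gamma\in\Gamma$ such that the ray has tails in all the sets $\gamma h^nC$. It then meets $\gamma h^nZ\sub H$ for all large $n$.
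\end{proof}

\section{Radial ends and semi-regular trees}

Throughout this section $G$ and $\Gamma$ are as in Theorem~\ref{main}. Let $\WF$ and $T$ be given by Lemma~\ref{tree} for the set of radial ends. We call the members of $\WF$ \emph{separators}. As they form one orbit, they have the same diameter, and $\bigcup\WF$ lies in some $G(x,R)$. Fix $Z\in\WF$.

\begin{Lem}\label{axis}
There is a $(Z,C)$-shift $a\in\Gamma$ for some $C$. It translates $T$ along a double ray $A$ through $Z$, and $T$ has minimum degree at least $2$.
\end{Lem}

\begin{proof}
Let $K\supseteq Z$ be finite and connected, and let $\omega$ be a radial end. Some metric ray in $\omega$ stays at bounded distance from $\Gamma K$. A translate $gK$ near a late vertex of this ray misses $K$ and lies in $C(Z,\omega)$. As $Z$ separates two radial ends, Lemma~\ref{pingpong} gives $a$. By Lemma~\ref{tree}(ii), each $a^nZ$ separates $a^{n-1}Z$ from $a^{n+1}Z$ in $T$. This gives $A$ and shows that the separators have degree at least $2$. For the other nodes see Lemma~\ref{tree}(iii).
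\end{proof}

For an end $\xi$ of $T$ and $S\in\WF$ put $C(S,\xi)=C(S,S')$, where $S'$ is any later separator on the ray from $S$ to $\xi$. Call $\xi$ \emph{good} if some ray in $\xi$ passes, in this order, through separators $S_0,S_1,\ldots$ such that $\diam(S_n\cup S_{n+1})$ is bounded and $S_n\cap S_{n+1}=\es$ for infinitely many $n$.

\begin{Lem}\label{good}
For each good end $\xi$ of $T$, exactly one end $\iota(\xi)$ of $G$ lives in all the sets $C(S,\xi)$. This end is radial, and $\iota$ is injective and $\Gamma$-equivariant.
\end{Lem}

\begin{proof}
By Lemma~\ref{tree}(ii) the sets $C_n=C(S_n,\xi)$ decrease, each $C(S,\xi)$ contains one of them, and infinitely many $S_n$ are pairwise disjoint. A path from $S_0$ to $C_n$ meets all of $S_0,\ldots,S_n$, so $d(S_0,C_n)\to\infty$. Hence at most one end lives in all $C_n$.

Choose $s_n\in S_n$ and join consecutive ones by geodesics. The resulting walk escapes, lies in some $G(x,R)$, and is eventually inside each $C_n$. A metric ray in it gives $\iota(\xi)$. Equivariance is clear. Distinct ends $\xi,\xi'$ of $T$ are separated by some $S\in\WF$, and then $C(S,\xi)\neq C(S,\xi')$.
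\end{proof}

\begin{Lem}\label{intoaxis}
If $\Gamma$ fixes an end $\xi$ of $T$, then every path directed towards $\xi$ can be mapped into $A$ by an element of $\Gamma$. If $\Gamma$ fixes no end of $T$, then this holds for every finite path in $T$.
\end{Lem}

\begin{proof}
A fixed end $\xi$ is fixed by $a$ and so is an end of $A$. Extend the given path backwards so that it starts at a separator, and map this separator to $Z$.

If there is no fixed end, we apply Lemma~\ref{dichotomy} to the graph $T$, in which $a$ is a shift with respect to the single node $Z$. For a sequence as in alternative (ii), the nodes $w_nZ$ lie in order on a ray. Each pair $(w_{n-1}Z,w_nZ)$ is a translate of $(Z,aZ)$ or of $(Z,bZ)$, and infinitely often of the first. As $Z\cap aZ=\es$, the end of this ray is good. Lemma~\ref{good} would then give $\cont$ orbits of radial ends.

So alternative (i) holds. Extend the given path by more than $D$ edges on each side to a path between separators, and map these two separators to within $D$ of $A$. The image of the given path then lies in $A$.
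\end{proof}

\begin{Lem}\label{similar}
There are constants $\lambda>0$ and $c$ such that
\[
|d(u,v)-\lambda\, d_T(S,S')|\le c\qquad\text{for all }u\in S\in\WF\text{ and }v\in S'\in\WF.
\]
\end{Lem}

\begin{proof}
Let $x\in Z$ and $f(n)=d(x,a^nx)$. Every path from $x$ to $a^{m+n}x$ meets $a^mZ$, so
\[
f(m)+f(n)-2\,\diam(Z)\le f(m+n)\le f(m)+f(n).
\]
Hence $\lambda'=\lim f(n)/n$ exists and $f(n)-\lambda'n$ is bounded. Lemma~\ref{words} gives $\lambda'\ge1$. As $\langle a\rangle$ has finitely many orbits on $A$, the claim holds for separators on $A$ with $\lambda=\lambda'/d_T(Z,aZ)$. By Lemma~\ref{intoaxis} we are done unless $\Gamma$ fixes an end $\xi$ of $T$.

In that case the claim holds for separators on a common ray to $\xi$. For arbitrary $S,S'$ let $S^*$ be the first separator common to their rays to $\xi$, and let $w\in S^*$. The $S$--$S'$ path in $T$ contains a separator $S''$ whose ray to $\xi$ reaches $S^*$ in at most two steps. So $\diam(S''\cup S^*)$ is bounded, and every $u$--$v$ path meets $S''$. Up to bounded errors we thus have $d(u,v)=d(u,w)+d(w,v)$ and $d_T(S,S')=d_T(S,S^*)+d_T(S^*,S')$, and the claim follows.
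\end{proof}

In particular, separators that are far apart in $T$ are disjoint, and every end of $T$ is good.

\begin{Lem}\label{decomp}
There is a $\Gamma$-invariant tree-decomposition of $G$ with tree $T$ in which every edge at $S\in\WF$ has adhesion set $S$. It satisfies Theorem~\ref{main}(i) and (ii).
\end{Lem}

\begin{proof}
For $v\in\bigcup\WF$ let $T_v$ consist of the separators containing $v$ and their neighbours in $T$. By Lemmas~\ref{tree}(ii) and~\ref{similar} these are subtrees of uniformly bounded diameter. If $T_u$ and $T_v$ are disjoint, then the path joining them has a separator $S$ as an inner node, and $u$ and $v$ lie in different components of $G-S$. So $T_u$ meets $T_v$ if $u$ and $v$ are adjacent, and also if $u,v\in N(K)$ for a component $K$ of $G-\bigcup\WF$.

Pairwise intersecting bounded subtrees have a common node. (Root $T$, take from each subtree its node nearest to the root, and choose a deepest one of these.) Thus $\bigcap_{v\in N(K)}T_v$ is a non-empty bounded subtree. Let $t_K$ be its central node, or the separator on its central edge, and put $T_v=\{t_K\}$ for $v\in K$. This gives an invariant tree-decomposition with the stated adhesion sets.

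Let $\xi$ be an end of $T$, with $S_n$ and $s_n$ as in Lemma~\ref{good}, and let $e$ point towards $\xi$. Almost all $s_n$ lie in $W_e$, and the walk through them eventually avoids $N(W_e)$. So $\iota(\xi)$ corresponds to $\xi$. Conversely, a ray in any end corresponding to $\xi$ meets $S_n$ for all large $n$. Each $C(S,\xi)$ contains almost all $S_n$, so this ray belongs to $\iota(\xi)$.

Let $v_0v_1\ldots$ be a metric ray in some $G(x,R)$, and choose separators $S'_n$ at bounded distance from $v_n$. By Lemma~\ref{similar} the sequence $(S'_n)$ makes bounded steps in $T$ and eventually leaves every bounded set. So it converges to an end $\xi$ of $T$, and the ray has a tail in each $C(S,\xi)$. Hence every radial end lies in the image of $\iota$. This proves (ii), and it shows that every ray in a radial end meets $\bigcup\WF$.

Finally let $x\in VG$. Choose $\rho\ge d(x,\bigcup\WF)$ so that $\diam(S\cup S')\le\rho$ whenever $d_T(S,S')\le2$. For all large $R$ the graph $G(x,R)$ contains the $\rho$-neighbourhood of $\bigcup\WF$. In this graph every vertex has distance at most $R+\rho$ from $\bigcup\WF$, and the distance of $u\in S$ and $v\in S'$ lies between $d(u,v)$ and $\rho\,d_T(S,S')+\rho$. Now (i) follows from Lemma~\ref{similar}.
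\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the decomposition from Lemma~\ref{decomp}. Suppose that $\Gamma$ fixes an end $\xi$ of $T$. Every node outside $\WF$ is the next node towards $\xi$ from some separator. So $\Gamma$ is transitive on both bipartition classes, and $T$ is semi-regular.

Now suppose that $\Gamma$ fixes no end of $T$. By Lemma~\ref{intoaxis}, the number of orbits of directed paths of length $n$ is bounded independently of $n$. Deleting the last edge maps the orbits for length $n+1$ onto those for length $n$. For large $n$ this map is therefore a bijection. This gives the following statement for long paths, and then for all paths, because they can be extended backwards.
\begin{itemize}
\item[$(*)$] The pointwise stabilizer of a directed path of length at least $1$ is transitive on its extensions by one edge.
\end{itemize}
In particular, the stabilizer of a node of degree at least $3$ is transitive on its neighbours. Also, an action with $(*)$ that is edge-transitive and preserves the bipartition is locally distance-transitive. So we are done if $\Gamma_Z$ is transitive on the neighbours of $Z$.

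Otherwise the separators have degree $2$, and there are two orbits of edges, each with one edge at every separator. Contract the edges of one orbit. We obtain an invariant tree-decomposition that still satisfies (i) and (ii), and $T$ is a subdivision of its tree $T'$. The action on $T'$ satisfies $(*)$, is edge-transitive, and preserves an orientation of the edges.

Suppose that some node of $T'$ has both an incoming and an outgoing edge. Then $\Gamma$ is transitive on the nodes, and these have degree $2$ by $(*)$. So $T'$ is a directed double ray and $\Gamma$ fixes its ends, a contradiction. Hence $\Gamma$ preserves the bipartition into sources and sinks and acts locally distance-transitively on $T'$. In particular $T'$ is semi-regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The only finite invariant set is $\es$. By Lemmas~\ref{exists}(b) and~\ref{words}(iii) there are two radial ends, so Theorem~\ref{main} applies. If $\Gamma$ is transitive on the ends, then all ends are radial.
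\end{proof}

\section{End-transitive graphs}

Throughout this section let $\Gamma=\Aut(G)$. Automorphisms can be glued along finite separators, much as in the independence property of Tits~\cite{T}. This takes the place of the compactness of vertex stabilizers in locally finite graphs.

\begin{Lem}\label{glue}
Let $VG=U_0\supseteq U_1\supseteq\cdots$ and $VG=U'_0\supseteq U'_1\supseteq\cdots$ be sequences of sets with finite neighbourhoods, each sequence having empty intersection. Suppose that for every $n$ some $\gamma_n\in\Gamma$ maps $U_i$ onto $U_i'$ for all $i\le n$. Then there is a $\gamma\in\Gamma$ that agrees on each $U_i\sm U_{i+1}$ with some $\gamma_n$, $n>i$. In particular $\gamma U_i=U'_i$ for all $i$.
\end{Lem}

\begin{proof}
There are only finitely many maps from $N(U_i)$ to $N(U_i')$. Passing to a diagonal subsequence, we may assume that all $\gamma_n$ with $n\ge i$ agree on $N(U_i)$. Let $\gamma$ be $\gamma_{i+1}$ on $U_i\sm U_{i+1}$. This is a bijection of $VG$. Let $uv$ be an edge with $u\in U_i\sm U_{i+1}$ and $v\in U_j\sm U_{j+1}$, where $i\le j$. Then $i=j$ or $u\in N(U_{i+1})$, so $\gamma$ agrees with $\gamma_{j+1}$ on $u$ and $v$. Thus $\gamma$ maps edges to edges, and by symmetry so does $\gamma^{-1}$.
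\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
We may assume that Theorem~\ref{main} applies. Let $(t_i)_{i\in\mathbb Z}$ and $(t'_i)_{i\in\mathbb Z}$ be double rays in $T$, indexed so that $t_0$ and $t_0'$ lie in the same bipartition class. If $\Gamma$ fixes an end of $T$, we require that both tend to it as $i\to+\infty$.

For each $n$ some $\gamma_n\in\Gamma$ maps $t_i$ to $t'_i$ for all $|i|\le n$. This is clear for a locally distance-transitive action. If an end is fixed, it suffices to map $t_{-n}$ to $t'_{-n}$, and we have seen that $\Gamma$ is transitive on both classes.

Apply Lemma~\ref{glue} with $U_i=W_{t_{i-1}t_i}\cup W_{t_{1-i}t_{-i}}$ for $i\ge1$ and with the analogous sets $U_i'$. The resulting automorphism maps each of the two parts of $U_i$ into its counterpart. By Theorem~\ref{main}(ii) it maps the ordered pair of radial ends given by the first double ray to the pair given by the second.
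\end{proof}

The members of a level of a tower are disjoint and have finite neighbourhoods. So each end of $G$ lives in exactly one of them, and we may identify the ends of a member $H$ with the ends of $G$ that live in $H$.

\begin{proof}[Proof of Theorem~\ref{class}]
Suppose first that $G$ has one of the towers. In cases (a) and (c) it is clearly end-transitive. In case (c$'$) every finite set misses almost all members of a given branch, so by Lemma~\ref{direction} the branches correspond bijectively to the ends. By Lemma~\ref{glue}, $\Gamma$ is transitive on the branches. In case (b) it suffices to consider two ends of one member $H$ of the last level. They correspond to two rays of the decomposition tree that start at the same node. Lemma~\ref{glue} applies to the sets $W_e$ along these rays and maps one end to the other.

Now let $G$ be end-transitive. Suppose that $\LF_n$ has been constructed, and let $H\in\LF_n$. Then $\Gamma_H$ is transitive on the ends of $H$. Any finite $\Gamma_H$-invariant set $X_H\sub VH$ defines a next level, which is a single orbit by end-transitivity. If $H$ has one end, we stop with (a). If some finite $\Gamma_H$-invariant set separates two ends of $H$, we take it as $X_H$ and continue.

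In the remaining case, for every finite $\Gamma_H$-invariant $X\sub VH$ all ends of $H$ live in one component $H_X$ of $H-X$. This component is $\Gamma_H$-invariant and decreases as $X$ grows. A finite set separating two ends of $H$ meets every $H_X$, so one of its vertices lies in all $H_X$. By Lemmas~\ref{exists}(b) and~\ref{words}(iii) there is an $X$ such that $\Gamma_H$ has two radial ends in $H_X$. Then all ends of $H_X$ are radial and none is fixed, so $H_X$ is arboreal by Theorem~\ref{main}. We take $X_H=X$ and stop with (b).

Suppose that the construction does not stop. Then each member of a level contains at least two members of the next. Let $(H_n)$ be a branch and $I=\bigcap H_n$. An \emph{offshoot} of level $n$ is a member of $\LF_n\sm\{H_n\}$ that lies in $H_{n-1}$. We claim that for every finite set $S$ one component $f(S)$ of $G-S$ contains all offshoots of sufficiently high level.

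Choose $m$ with $S\cap H_m\sub I$. If $S\cap H_m=\es$, the claim is clear. Otherwise $I$ is a non-empty proper subset of the connected graph $H_m$, so some $s\in H_m\sm I$ has a neighbour in $I$. Note that $s\notin S$. For large $n$ we have $s\in N(H_n)$, so the orbits $\Gamma_{H_n}s$ are finite. They also decrease. After increasing $m$, we may assume that for all $n\ge m$ they equal one set $O\sub N(H_n)$.

An offshoot $H'$ of level $n>m$ has the form $gH_n$. As $gH_m$ meets $H_m$, we have $g\in\Gamma_{H_m}$. Hence $s\in O=gO\sub N(H')$. Since $H'$ avoids $S$, it lies in the component of $G-S$ that contains $s$. This proves the claim.

By Lemma~\ref{direction} there is an end $\omega$ with $C(S,\omega)=f(S)$ for all $S$. It lives in each $H_n$, because $f(N(H_n))=H_n$. So every $C(S,\omega)$ contains all offshoots of high level of the branch along which $\omega$ lives. This property is $\Gamma$-invariant, and therefore every end has it. Hence any end $\omega'$ living in all $H_n$ satisfies $C(S,\omega')=f(S)$ for all $S$ and equals $\omega$. Thus ends and branches correspond bijectively, and (c) holds.

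There are at least $\cont$ branches. Their intersections are pairwise disjoint and are permuted transitively by $\Gamma$. So they are empty if $|VG|<\cont$.
\end{proof}

We close by showing that the transitivity required in (b) is a local condition.

\begin{Prop}\label{local}
Let $H$ belong to the last level of a finite tower in $G$. Suppose that $H$ has a tree-decomposition as in the definition of an arboreal member, except that the node stabilizers in $\Gamma_H$ are only required to be transitive on spheres of radius at most $2\log_2(k!)+3$, where $k$ is $|N(H)|$ plus the size of an adhesion set. Then $G$ is end-transitive.
\end{Prop}

\begin{proof}
Let $T$ be the tree. Let $\Delta$ be the group of all pairs $(g,\tau)$ such that $g\in\Gamma_H$, the automorphism $\tau$ of $T$ preserves the bipartition, and $T_{gv}=\tau T_v$ for all $v\in H$. By the first paragraph of the previous proof it suffices to show that $\Delta$ is locally distance-transitive on $T$.

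For a directed path $P$ with last edge $e$, let $\Delta_P$ be its pointwise stabilizer. Let $F(P)$ be the permutation group that $\Delta_P$ induces on the union of $N(H)$ and the adhesion set of $e$. If $Q$ is a terminal segment of $P$ containing $e$, then $F(P)\le F(Q)$. If equality holds, then each element of $\Delta_Q$ agrees on the part of $T$ beyond $e$ with an element of $\Delta_P$. Indeed, we keep it on that part and on $W_e$, and replace it elsewhere by an element of $\Delta_P$ that induces the same permutation.

Fix a bipartition class. Take paths $P_1,P_3,P_5,\ldots$ of lengths $1,3,5,\ldots$ that start in this class, each a terminal segment of the next. Since $|F(P_1)|\le k!$, we have $F(P_n)=F(P_{n+2})$ for some odd $n\le2\log_2(k!)+1$. All paths of length $n+2$ starting in our class lie in one orbit, so the analogous equality holds for each of them.

Let $P$ be any path of odd length at least $n+2$ that starts in our class. Applying the above to its first $n+2$ edges, we see that deleting the first two edges of $P$ does not change the orbits of its stabilizer on the extensions by two edges. For length $n$ there is one such orbit, so by induction there is one for every larger odd length. Hence the stabilizers of the nodes in our class are transitive on all spheres. The same argument applies to the other class.
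\end{proof}

\end{document}
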